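\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\bary}{bar}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Almost isometric sampling of operators]{Almost isometric sampling of operators bandlimited to arbitrary sets of small area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An operator whose Kohn-Nirenberg symbol is bandlimited to a compact set of area less than one is determined by its response to a weighted delta train. The known stability bounds depend on the diameter and the fine structure of the set, however small its area may be.

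We show that for small area this dependence can be removed. For every $\eps>0$ there is $\alpha>0$ such that, for each measurable set of area less than $\alpha$, bounded or not, one test signal maps the Hilbert-Schmidt operators bandlimited to that set into $L^2(\R)$ with distortion at most $\eps$. Behind this is a finite dimensional result: in prime dimension $L$, any $\alpha L$ time-frequency shifts are almost orthonormal when applied to a suitable window. Random windows achieve this only for $O(L/\log L)$ shifts.

The proof combines recent small ball estimates for Gaussian matrices with an equivariant version of Gromov's waist theorem.\\[.2cm]
{\it Keywords.} Operator identification, Kohn-Nirenberg symbol, finite Gabor systems, matrix small ball estimates, Borsuk-Ulam theorem.\\[.1cm]
{\it 2020 Mathematics Subject Classification.} Primary 94A20, 42C15; Secondary 47G30, 60B20, 55M20.
\end{abstract}
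\maketitle

\section{Introduction}

A mobile radio channel delays and Doppler shifts the signals that pass through it, and a receiver has to measure the channel before it can undo these effects. The delays and Doppler shifts that occur fill a set $M$ in the plane, the spreading support. Kailath \cite{Kai} argued for rectangles, and Bello \cite{Bel} for general sets, that the area of $M$ decides whether a single test signal suffices for this measurement.

Theorems of Kozek and Pfander \cite{KoP} and of Pfander and Walnut \cite{PW06} confirm this. If $M$ is compact and has area less than one, then a periodically weighted delta train identifies the operators with spreading support in $M$. Explicit reconstruction formulas are given in \cite{PW16}, and unknown supports are treated in \cite{HB,PW16}. Krahmer and Pfander \cite{KrP} brought the theory closer to practice by showing that a truncated and smoothed delta train yields a local approximation of the operator.

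The constants in these results depend on more than the area. One covers $M$ by cells of area $1/L$, where $L$ grows with the diameter and the fragmentation of $M$, and inverts a matrix whose columns are about $|M|L$ time-frequency shifts of a window in $\C^L$. For a generic window this matrix has full rank \cite{LPW,Mal}, but that fact does not bound its condition number. The best general bound we know of is due to Pfander and Rauhut \cite{PR} and requires $|M|\lesssim1/\log L$. These results leave open the possibility that, for sets of arbitrarily small area, every test signal leads to an arbitrarily ill-conditioned problem. Bello's criterion would then say little about noisy measurements. For bandlimited functions the analogous question was settled by Nitzan, Olevskii, and Ulanovskii \cite{NOU}, who used the solution of the Kadison-Singer problem to obtain sampling bounds that depend only on the measure of the spectrum.

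In this paper we prove that small area alone guarantees stable, and in fact almost isometric, identification of operators. No assumption is made on the shape, the location, or the diameter of $M$. In finite dimensions, this removes the logarithm from the bound of Pfander and Rauhut for a window adapted to the support. The proof is not constructive, and the admissible area is a small constant which we do not compute. Whether the condition number can be bounded in terms of $|M|$ in the whole range $|M|<1$ remains open.

Section~\ref{sec:background} collects terminology and the results we rely on, and Section~\ref{sec:results} states the main theorems and outlines the argument. Sections~\ref{sec:gauss}, \ref{sec:encoding}, and \ref{sec:waist} develop its three ingredients. They are combined in Section~\ref{sec:construction}.

\section{Background}\label{sec:background}

\subsection{Identification in operator Paley-Wiener spaces}
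Let $\mathcal T_tf=f(\cdot-t)$ and $\mathcal M_\nu f=e^{2\pi i\nu(\cdot)}f$. Every Hilbert-Schmidt operator on $L^2(\R)$ can be written as
\[
H=\iint\eta_H(t,\nu)\,\mathcal T_t\mathcal M_\nu\,dt\,d\nu,\qquad \|H\|_{HS}=\|\eta_H\|_{L^2(\R^2)}.
\]
Up to a unimodular factor, the spreading function $\eta_H$ is the symplectic Fourier transform of the Kohn-Nirenberg symbol of $H$. For measurable $M\subseteq\R^2$, the operator Paley-Wiener space $OPW^2(M)$ consists of those $H$ for which $\eta_H=0$ almost everywhere outside $M$.

We call $w\in\mathcal S'(\R)$ a \emph{test signal for $M$} if $(t,\nu)\mapsto\langle\mathcal T_t\mathcal M_\nu w,f\rangle$ lies in $L^2(M)$ for all $f\in\mathcal S(\R)$. For bounded $M$, every tempered distribution qualifies. The response of $H\in OPW^2(M)$ is given by
\[
\langle Hw,f\rangle=\iint_M\eta_H(t,\nu)\,\langle\mathcal T_t\mathcal M_\nu w,f\rangle\,dt\,d\nu ,
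\]
and $w$ \emph{identifies} $OPW^2(M)$ if $\|Hw\|_{L^2(\R)}$ and $\|H\|_{HS}$ are equivalent norms on this space.

\begin{theorem}[\cite{KoP,PW06}]
If $M$ is compact and $|M|<1$, then $OPW^2(M)$ is identified by a delta train $\sum_nc_n\delta_{nT}$ with periodic weights. If $M$ is open and $|M|>1$, then $OPW^2(M)$ is not identifiable.
\end{theorem}

\subsection{Finite Gabor systems}
We write $|x|$ for the Euclidean norm of a vector, and $\|A\|$ and $\|A\|_2$ for the operator and Hilbert-Schmidt norms of a matrix. Inequalities between Hermitian matrices refer to the semidefinite order. The letter $C$ denotes absolute constants.

Let $\omega=e^{2\pi i/L}$. The time-frequency shifts on $\C^L$ are
\[
(\pi(k,l)v)_j=\omega^{l(j-k)}v_{j-k},\qquad(k,l)\in\Z_L^2 .
\]
The matrices $L^{-1/2}\pi(k,l)$ form an orthonormal basis of $\C^{L\times L}$.

\begin{theorem}[{\cite[Theorem 3.1]{PR}}]\label{thm:PR}
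Let $\Lambda\subseteq\Z_L^2$, $0<\eps<1$, and $|\Lambda|\le\eps^2L/(C\log L)$. If $c\in\C^L$ has entries of modulus $L^{-1/2}$ with independent uniform phases, then with probability at least $1/2$ the Gram matrix of $(\pi(\lambda)c)_{\lambda\in\Lambda}$ is within $\eps$ of the identity in operator norm.
\end{theorem}

With more logarithmic factors, one random window serves all $\Lambda$ at once \cite{KMR}. For random windows the logarithm in Theorem~\ref{thm:PR} is necessary. If $\Lambda=\{1,\dots,n\}\times\{0\}$, then the Gram matrix has norm at least $n\max_j|\widehat c_j|^2$, which is typically of order $nL^{-1}\log L$.

\subsection{Gaussian measure of convex sets}
On a finite dimensional complex Hilbert space, $\gamma$ is the probability measure with density proportional to $e^{-|x|^2}$, and $g$ is a random vector with law $\gamma$. We use three standard facts.
\begin{itemize}
\item[(G1)] $\gamma(K\cap K')\ge\gamma(K)\gamma(K')$ for symmetric convex sets $K,K'$ \cite{Roy}.
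\item[(G2)] If $\gamma(A)\ge e^{-\Delta}$, then $g$ can be coupled with a vector $\tilde g$ of law $\gamma(\,\cdot\mid A)$ so that $\E|g-\tilde g|^2\le\Delta$ \cite{Tal}.
\item[(G3)] If $p$ is a seminorm with $\gamma\{p\le\sigma\}\ge e^{-\Delta}$, then every subset of $\{|x|\le r\}$ contains an $\eps$-net for $p$ with at most $\exp(\Delta+4\sigma^2r^2/\eps^2)$ points.
\end{itemize}
The last one is the usual proof of the dual Sudakov inequality \cite{LT}: dilate an $\eps$-separated set by $2\sigma/\eps$, and use $\gamma(x+K)\ge e^{-|x|^2}\gamma(K)$ for $K=\{p\le\sigma\}$.

We also need two results from the proof of the Matrix Spencer conjecture by Akbas and Sra \cite{AS}; see \cite{Kat} for another proof of that conjecture. In both, $y$ is a real standard Gaussian vector in $\R^n$, and $A_1,\dots,A_n$ are real symmetric $d\times d$ matrices. The first is related to the matrix Brascamp-Lieb inequalities of \cite{CE}.

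\begin{theorem}[{\cite[Lemma 2.2]{AS}}]\label{thm:poincare}
Let $J(y)=I+\sum_iy_iA_i$, and let $\E'$ be the expectation for the law of $y$ reweighted by $\det(J)^4\,\mathbf 1_{\{J>0\}}$ and normalized. Then every polynomial map $F:\R^n\to\R^d$ satisfies
\[
\E'[F^TJ^{-1}F]-(\E'[J^{-1}F])^T(\E'[J^{-1}])^{-1}\E'[J^{-1}F]\le\sum_i\E'[(\partial_iF)^TJ^{-1}\partial_iF].
\]
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.3]{AS}}]\label{thm:hereditary}
For every $b>0$ there is $\kappa(b)$ such that, if $n\le d$ and $\|A_i\|\le1$, then
$\|\sum_iy_iA_i\|\le\kappa(b)\sqrt n\,(1+\log(2d/n))^2$
with probability at least $e^{-bn}$.
\end{theorem}

\section{Main Results}\label{sec:results}

\subsection{Stability in terms of area}

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1)$ there is $\alpha>0$ with the following property. For every measurable $M\subseteq\R^2$ with $|M|<\alpha$ there is a test signal $w$ for $M$ such that
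\begin{equation}\label{eq:main}
(1-\eps)\|H\|_{HS}^2\le\|Hw\|_{L^2(\R)}^2\le(1+\eps)\|H\|_{HS}^2,\qquad H\in OPW^2(M).
\end{equation}
If $M$ is compact, then $w$ can be taken to be a periodically weighted delta train.
\end{theorem}

Periodic delta trains cannot suffice for all $M$. There are unbounded sets of arbitrarily small area for which none of them is an identifier \cite{PW16}.

Inequality \eqref{eq:main} also makes reconstruction simple. Let $\mathcal A:L^2(M)\to L^2(\R)$ map $\eta_H$ to $Hw$. Its adjoint correlates the response with the time-frequency shifts of $w$, and $\|I-\mathcal A^*\mathcal A\|\le\eps$. Hence correlation alone recovers $\eta_H$ with relative error $\eps$. The iteration $\eta_0=0$, $\eta_{k+1}=\eta_k+\mathcal A^*(Hw-\mathcal A\eta_k)$ has relative error at most $\eps^k$, whatever the geometry of $M$.

\subsection{Almost orthonormal Gabor systems of proportional size}

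\begin{theorem}\label{thm:finite}
For every $\eps\in(0,1)$ there is $\alpha>0$ such that, for every prime $L$ and every $\Lambda\subseteq\Z_L^2$ with $|\Lambda|\le\alpha L$, there is $c\in\C^L$ with
\[
(1-\eps)|x|^2\le\Big|\sum_{\lambda\in\Lambda}x_\lambda\pi(\lambda)c\Big|^2\le(1+\eps)|x|^2,\qquad x\in\C^\Lambda .
\]
\end{theorem}

The linear dependence on $L$ is optimal, since the vectors $\pi(\lambda)c$ must be linearly independent.

The upper bound is a convex condition on $c$, and the methods of \cite{AS} apply to it. The lower bound is not convex, and we obtain it from symmetry. Up to normalization, the Gram matrix is $\Phi(cc^*)$ for a positive linear map $\Phi$. In Section~\ref{sec:gauss} we show that windows close to a Gaussian vector satisfy the lower bound up to a defect $\Phi(S)$, where $S$ has small trace. Such a defect may have norm one. It is small, however, if $S$ is diagonal and $\Lambda$ has few points on each vertical line.

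Modulating the window rotates the off-diagonal part of $S$ and fixes no nonzero off-diagonal matrix. In Section~\ref{sec:encoding} we find a small number of equivariant equations which force this part to be negligible. In Section~\ref{sec:waist} we show that such equations can be solved near a Gaussian vector, inside given convex sets. Vertical lines with many points of $\Lambda$ require a repetition on smaller and smaller sets of coordinates, and all repetitions are carried out in one topological step.

\section{Windows close to a Gaussian vector}\label{sec:gauss}

\subsection{Notation and parameters}
Fix $0<\eps<1/10$. It suffices to prove Theorem~\ref{thm:finite} with $C\eps$ in place of $\eps$. Let $\theta>0$ be sufficiently small in terms of $\eps$ alone, and put $\alpha=\theta^{300}$. We may assume $\Lambda\ne\emptyset$, so that $L\ge1/\alpha$.

Let $s_k$ be the number of points of $\Lambda$ on the vertical line $\{k\}\times\Z_L$. We may assume that
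\begin{equation}\label{eq:lines}
\sum_ks_k^2\le L .
\end{equation}
Indeed, two distinct points determine one of $L+1$ directions. So for some direction the corresponding sum is at most $|\Lambda|+|\Lambda|^2/L$. An element of $SL_2(\Z_L)$ makes this direction vertical. Up to phases, its action on the $\pi(\lambda)$ is conjugation by a unitary matrix, a product of Fourier transforms and chirp multiplications.

For $x\in\C^\Lambda$ put $H_x=L^{-1/2}\sum_\lambda x_\lambda\pi(\lambda)$, so that $\|H_x\|_2=|x|$. Define $X(v):\C^\Lambda\to\C^L$ and two positive unital maps $\Phi,\Psi:\C^{L\times L}\to\C^{\Lambda\times\Lambda}$ by
\[
X(v)x=H_xv,\qquad\langle\Phi(S)x,x\rangle=\tr(H_xSH_x^*),\qquad\langle\Psi(S)x,x\rangle=\tr(H_x^*SH_x).
\]
Then $X(v)^*X(v)=\Phi(vv^*)$. We are looking for $v$ with $\|X(v)^*X(v)-I\|\le C\eps$; the window is $c=L^{-1/2}v$.

Let $U=\pi(0,1)$ and $\tilde U=\diag(\omega^{-k})_{(k,l)\in\Lambda}$. Since $U\pi(k,l)U^*=\omega^k\pi(k,l)$,
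\begin{equation}\label{eq:cov}
X(Uv)=UX(v)\tilde U,\quad\Phi(USU^*)=\tilde U^*\Phi(S)\tilde U,\quad\Psi(USU^*)=\tilde U^*\Psi(S)\tilde U.
\end{equation}
If $D\ge0$ is diagonal, then $\Phi(D)$ is block diagonal with one block for each vertical line. By the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:block}
\text{the $k$th block of $\Phi(D)$ has norm at most }s_k\tr(D)/L .
\end{equation}

The construction has stages $t=1,\dots,t_*$. Put $\theta_t=2^{-t}\theta$ and
\begin{alignat*}{3}
m_1&=L,&\qquad a_1&=\alpha,&\qquad\Lambda_1&=\Lambda,\\
m_t&=\theta_t^{100}L,& a_t&=\theta_t^{90},&\Lambda_t&=\{(k,l)\in\Lambda:s_k>\theta_t^{-90}\}\qquad(t\ge2).
\end{alignat*}
Stage $t$ will use at most $m_t$ coordinates of the window and will have a significant effect only on $\Lambda_t$. Let $t_*$ be the last index with $m_t>\eps\sqrt L$. Let $P_t$ be the coordinate projection onto $\C^{\Lambda_t}$, and set
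\[
\Phi_t(S)=P_t\Phi(S)P_t,\qquad\psi_t=\theta_t^{-5}\sqrt{a_t},\qquad\Delta_t=\eps^5m_{t+1}.
\]
For $1\le t\le t_*$, the definitions and \eqref{eq:lines} give
\begin{gather}
|\Lambda_t|\le a_tL\le\theta_t^{90}L,\qquad\Lambda_t\text{ meets at most $\theta_t^{180}L$ vertical lines},\label{eq:par1}\\
L\ge\theta_t^{-199},\qquad\max(4,\psi_tm_t)\le\Delta_t,\qquad\textstyle\sum_t\psi_t\le\eps^2.\label{eq:par2}
\end{gather}

\subsection{Upper bounds}
For a matrix $A(x)$ that depends linearly on $x$, we call $\|\E A(g)^*A(g)\|$ and $\|\E A(g)A(g)^*\|$ its \emph{variances} and $\E\|A(g)\|_2^2$ its \emph{total variance}. The next lemma adapts the resolvent argument of \cite[Section 2]{AS} to rectangular matrices.

\begin{lemma}\label{lem:ball}
If $A$ has variances at most $\sigma_1^2$ and $\sigma_2^2$ and total variance at most $\tau$, then
$\gamma\{\|A(x)\|\le\sigma_1+\sigma_2\}\ge\exp(-8\tau/(\sigma_1\sigma_2))$.
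\end{lemma}

\begin{proof}
As a real linear map, $A(g)=\sum_iy_iB_i=:B$ with real standard Gaussians $y_i$. The variances are unchanged and the total variance is doubled. For $s\ge0$ let
\[
J_s=\begin{pmatrix}I&sB^T\\ sB&I\end{pmatrix},\qquad z(s)=\E\big[\det(J_s)^4\mathbf 1_{\{J_s>0\}}\big]\le\mathbb P\{s\|B\|<1\}.
\]
By the symmetry $y\mapsto-y$, the reweighted expectation of Theorem~\ref{thm:poincare} satisfies $\E'J_s=I$ and $\E'J_s^{-1}=G_1\oplus G_2$, where $G_1,G_2\ge I$. That theorem, applied to $F=J_sv$ with $v$ constant, gives
\begin{equation}\label{eq:dyson}
I-G_1^{-1}\le s^2\sum_iB_i^TG_2B_i,\qquad I-G_2^{-1}\le s^2\sum_iB_iG_1B_i^T .
\end{equation}
Put $\sigma=\sigma_1+\sigma_2$. For $s<1/\sigma$, \eqref{eq:dyson} shows that the inequalities $\|G_1\|\le\sigma/\sigma_2$ and $\|G_2\|\le\sigma/\sigma_1$ imply their strict versions. They hold at $s=0$, and so by continuity for all $s<1/\sigma$. Using \eqref{eq:dyson} again,
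\[
-\frac{z'(s)}{z(s)}=\frac4s\tr(\E'J_s^{-1}-I)=\frac8s\tr(G_1-I)\le16s\tau\|G_1\|\|G_2\|\le\frac{16s\tau\sigma^2}{\sigma_1\sigma_2}.
\]
Integrate over $0<s<1/\sigma$.
\end{proof}

For a stage $t$ and a diagonal matrix $0\le D\le I$ we put
\begin{equation}\label{eq:VZ}
V(\xi)=X(D\xi)P_t,\qquad E=\Phi_t(D^2)+\theta_tI,\qquad Z(\xi)=V(\xi)E^{-1/2},
\end{equation}
and we define the seminorm
\[
p(\xi)=\max\big\{\|Z(\xi)\|,\ a_t^{-1/4}\|\Psi(V(\xi)V(\xi)^*)\|^{1/2}\big\}.
\]
If $D$ has rank at most $m_t$, then
\begin{equation}\label{eq:var}
\E V(g)^*V(g)=\Phi_t(D^2),\qquad\E V(g)V(g)^*\le a_tI,\qquad\E\|V(g)\|_2^2\le a_tm_t .
\end{equation}

\begin{lemma}\label{lem:convex}
Let $D$ have rank at most $m_t$. Each of the following sets has Gaussian measure at least $e^{-8\Delta_t}$:
\begin{itemize}
\item[(a)] $\{\xi:\|Z(\xi)\|\le1+\eps\}$;
\item[(b)] $\{\xi:\Psi(WV(\xi)V(\xi)^*W^*)\le4\sqrt{a_t}\,I\}$, for fixed $W$ with $\|W\|\le1$;
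\item[(c)] $\{\xi:\|Z(u)^*Z(\xi)\|\le10\sqrt{\psi_t}\}$, for fixed $u$ with $p(u)\le5$.
\end{itemize}
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:ball} and use $\psi_tm_t\le\Delta_t$.

(a) By \eqref{eq:var}, $Z$ has variances at most $1$ and $\psi_t^2$, and total variance at most $\psi_t^2m_t$. Take $\sigma_1=1$ and $\sigma_2=\eps$.

(b) The quantity $\|\Psi(WVV^*W^*)\|^{1/2}=\max_{|x|=1}\|H_x^*WV(\xi)\|_2$ is the norm of the matrix whose column with index $\mu\in\Lambda$ is $L^{-1}(\pi(\mu)^*W\pi(\lambda)D\xi)_{\lambda\in\Lambda_t}$. Its first variance is at most $a_t$ by \eqref{eq:var}. There are at most $L$ columns, and each has a covariance matrix of norm at most $a_t/L$ and trace at most $a_tm_t/L$. So the second variance is at most $a_t$ and the total variance at most $a_tm_t$. Take $\sigma_1=\sigma_2=a_t^{1/4}$.

(c) For $R\ge0$ we have $\E V(g)^*RV(g)\le P_t\Psi(R)P_t$. Hence the first variance of $Z(u)^*Z(\cdot)$ is at most $\theta_t^{-2}\|\Psi(V(u)V(u)^*)\|\le25\psi_t$. The second is at most $25\psi_t^2$, and the total variance is at most $25\psi_t^2m_t$. Take $\sigma_1=\sigma_2=5\sqrt{\psi_t}$.
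\end{proof}

\subsection{Lower bounds up to a defect of small trace}
Let
\[
\mathcal C_t=\{S\in\C^{L\times L}:0\le S\le I,\ \tr S\le\eps m_{t+1}\},
\]
and let $\beta_t(D,\xi,S)$ be the smallest eigenvalue of
\[
E^{-1/2}\big(V(\xi)^*V(\xi)-\Phi_t(D^2)+\Phi_t(DSD)\big)E^{-1/2}.
\]

\begin{proposition}\label{prop:defect}
Let $D$ have rank at most $m_t$. Let $\xi$ be a random vector with $p(\xi)\le2$ which can be coupled with $g$ so that $\E|\xi-g|^2\le100\Delta_t$. Then with positive probability $\max_{S\in\mathcal C_t}\beta_t(D,\xi,S)\ge-C\eps$.
\end{proposition}

\begin{proof}
We drop the index $t$ from $m,\psi,\Delta$ and put $Y=Z^*Z$. Only the coordinates in the range of $D$ matter, so we work in this space, of dimension at most $m$.

\medskip\noindent{\it Step 1. A large set on which $Y$ is almost constant.}
By Lemma~\ref{lem:convex} and (G1), the pairs $(u,v)$ with
\[
p(u),p(v)\le2,\qquad|u|,|v|\le2\sqrt m,\qquad\|Z(u)^*Z(v)\|\le10\sqrt\psi
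\]
have $\gamma\otimes\gamma$ measure at least $e^{-C\Delta}$. The map $(u,v)\mapsto(u+v,u-v)/\sqrt2$ preserves this measure, and
\[
Y\big(\tfrac{u+v}{\sqrt2}\big)-Y\big(\tfrac{u-v}{\sqrt2}\big)=Z(u)^*Z(v)+Z(v)^*Z(u).
\]
By Fubini's theorem there is a set $A$ with $\gamma(A)\ge e^{-C\Delta}$ such that $p(a)\le3$, $|a|\le3\sqrt m$, and $\|Y(a)-Y(a')\|\le40\eps$ for all $a,a'\in A$.

\medskip\noindent{\it Step 2. A large set on which $Y$ is close to $Y(\xi)$.}
By (G2) there is an absolute constant $C_1$ such that $\E\dist(\xi,A')^2<C_1\Delta$ whenever $\gamma(A')\ge\gamma(A)/2$. By (G3), the set $\{e:|e|^2\le C_1\Delta,\ p(e)\le5\}$ contains an $\eps$-net $\mathcal N$ for the seminorm $\|Z(\cdot)\|$ with $|\mathcal N|\le e^{C\Delta/\eps^2}$.

For each $e\in\mathcal N$, (G3) and Lemma~\ref{lem:convex}(c) give a partition of $A$ into at most $e^{C\Delta/\eps^2}$ cells, on each of which $Z(e)^*Z(\cdot)$ varies by at most $2\eps$. Remove from $A$ all cells, in any of these partitions, of measure less than $e^{-C_2\Delta/\eps^2}$. If the absolute constant $C_2$ is large enough, the remaining set $A'$ has measure at least $\gamma(A)/2$.

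With positive probability, therefore, $\xi=a+e'$ with $a\in A'$ and $|e'|^2\le C_1\Delta$. Fix such an outcome. As $p(e')\le5$, there is $e\in\mathcal N$ with $\|Z(e-e')\|\le\eps$. Let $A''$ be the cell containing $a$ in the partition for $e$. Then $\gamma(A'')\ge e^{-C_2\Delta/\eps^2}$, and expanding $Y(a'+e)-Y(a+e)$ gives
\begin{equation}\label{eq:cell}
\|Y(a'+e)-Y(\xi)\|\le C\eps,\qquad a'\in A''.
\end{equation}

\medskip\noindent{\it Step 3. Duality.}
Let $G\ge0$ have trace one, and define $\Sigma\ge0$ by
\[
\tr(\Sigma S)=\tr\big(GE^{-1/2}\Phi_t(DSD)E^{-1/2}\big)\quad\text{for all }S.
\]
Then $\tr\Sigma\le1$ and $\langle\Sigma v,v\rangle=\tr(GY(v))$. Let $S$ be the spectral projection of $\Sigma$ for the eigenvalues above $\eps^4/\Delta$. Its trace is at most $\Delta/\eps^4$, so $S\in\mathcal C_t$. Put $\Sigma'=\Sigma(I-S)$, and let $\tilde g$ have law $\gamma(\,\cdot\mid A'')$. By (G2),
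\[
\big(\E|\Sigma'^{1/2}(\tilde g+e)|^2\big)^{1/2}\ge\big(\E|\Sigma'^{1/2}(g+e)|^2\big)^{1/2}-\big(\|\Sigma'\|C_2\Delta/\eps^2\big)^{1/2}\ge\sqrt{\tr\Sigma'}-C\eps .
\]
Together with $\Sigma\ge\Sigma'$ and \eqref{eq:cell}, this yields $\tr(GY(\xi))\ge\tr(\Sigma(I-S))-C\eps$. Both sides are affine in $G$ and in $S$. By the minimax theorem, a single $S\in\mathcal C_t$ serves all $G$.
\end{proof}

\section{Equivariant encoding of the defect}\label{sec:encoding}

We now describe $\Phi_t(S)$, up to a small error, by far fewer than $m_{t+1}$ numbers. A random linear projection would do this, but it would not respect modulations. The map $h$ below is therefore nonlinear.

\begin{proposition}\label{prop:encode}
Let $t\le t_*$. There are $N_1,N_2\le\Delta_t/4$ and continuous maps $h$ and $f$ from $\{S=S^*:\|S\|_2^2\le\theta_t^{100}L\}$ to $\C^{N_1}$ and $\R^{N_2}$ with these properties.
\begin{itemize}
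\item[(a)] $h(USU^*)=\omega\,h(S)$, and $h(S)=0$ implies $\|\Phi_t(S-\diag S)\|\le\theta_t$.
\item[(b)] $f(USU^*)=f(S)$, and $f(S)=f(S')$ implies $\|\Phi_t(\diag S-\diag S')\|\le\theta_t$.
\end{itemize}
\end{proposition}

\begin{proof}
In this proof we write $\theta$ for $\theta_t$, and we put $m=\theta^{100}L$ and $N=\lceil\theta^{101}L\rceil$. By \eqref{eq:par2}, $N\le2\theta m$.

\medskip\noindent{\it Step 1. The diagonal.}
By \eqref{eq:lines} and \eqref{eq:block}, the standard basis $(e_j)$ satisfies $\sum_j\Phi_t(e_je_j^*)^2\le L^{-1/2}I$. By the noncommutative Khintchine inequality \cite{Tro}, the seminorm $\|\Phi_t(\cdot)\|$ on real diagonal matrices thus has Gaussian mean at most $CL^{-1/5}$. The low $M^*$ estimate \cite{PT}, in its dual form, provides a subspace $F$ of dimension at most $N$ such that
\[
\min_{D'\in F}\|\Phi_t(D-D')\|\le CL^{-1/5}N^{-1/2}\|D\|_2
\]
for all real diagonal $D$. For $\|D\|_2^2\le m$ the right side is at most $\theta/4$. Let $f(S)$ be the unique minimizer over $F$ of $\|\Phi_t(\diag S-D')\|+\kappa\|D'\|_2^2$. It is continuous in $S$. If $\kappa>0$ is small, then $\|\Phi_t(\diag S-f(S))\|\le\theta/2$ for all $S$ in the domain, and (b) follows.

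\medskip\noindent{\it Step 2. Random sets of side diagonals.}
Decompose each matrix as $B=\sum_{k\in\Z_L}B_k$, with $B_k$ in the span of the $\pi(k,l)$, $l\in\Z_L$. Conjugation by $U$ multiplies $B_k$ by $\omega^k$. Let $\mathcal K$ be the compact convex set with
\[
\|\Phi_t(S)\|=\max_{B\in\mathcal K}\re\langle B,S\rangle,\qquad S\in\C^{L\times L}.
\]
It is symmetric, and by \eqref{eq:cov} it is invariant under conjugation by $U$.

Let $\ell$ be the least integer with $2^{-\ell}\le\theta^{102}$. Put $\Omega_0=\Z_L\setminus\{0\}$, and obtain $\Omega_{i+1}$ from $\Omega_i$ by keeping each element independently with probability $1/2$. For $0\le i\le\ell$ set
\[
\Pi_iB=\sum_{k\in\Omega_i}B_k,\qquad\rho_i^2=\frac{0.45^{\,i}\,\theta^2}{4m},\qquad\mathcal K_i=\{B\in\Pi_i\mathcal K:\|B\|_2=\rho_i\}.
\]
Let $w_i=\E_g\max_{B\in\mathcal K_i\cup\{0\}}\re\langle B,g\rangle$, where $g$ is now a Gaussian matrix. We claim that for each $i$, with probability at least $1-\theta$,
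\begin{equation}\label{eq:width}
w_i\le\theta\sqrt N\rho_i .
\end{equation}

The $(\lambda,\mu)$ entry of $\Phi_t(\Pi_ig)$ depends only on the coefficient of $g$ along $\pi(\lambda-\mu)$. It has variance $1/L$ if $\lambda,\mu\in\Lambda_t$ and the first coordinate of $\lambda-\mu$ lies in $\Omega_i$, and it vanishes otherwise. The entries of a row, or of a column, are independent. So both variances of $\Phi_t(\Pi_i\,\cdot)$ are bounded by the largest of the numbers
\[
\frac1L\sum_{k\in I}s_k\mathbf 1_{\{\pm(j-k)\in\Omega_i\}},\qquad j\in I,
\]
where $I$ indexes the vertical lines that meet $\Lambda_t$. By \eqref{eq:lines} and \eqref{eq:par1} there are at most $2\theta^{180}L$ such numbers, each with mean at most $2^{-i}\theta^{90}$ and variance at most $2^{-i}/L$. Their maximum has mean at most $3\cdot2^{-i/2}\theta^{90}$. The total variance has mean at most $2^{-i}\theta^{180}L$.

Put $\sigma_i^2=2^{-7i/6}\theta^6$. As $2^i\le2\theta^{-102}$, the last two means are at most $5\theta^{16}\sigma_i^2$ and $2\theta^{157}L\sigma_i^2$. Markov's inequality and Lemma~\ref{lem:ball} show that, with probability at least $1-\theta$,
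\[
\gamma\{S:\|\Phi_t(\Pi_iS)\|\le2\sigma_i\}\ge\exp(-\theta^{150}L).
\]
The maximum that defines $w_i$ is $\rho_i$-Lipschitz in $g$ and bounded by $\|\Phi_t(\Pi_ig)\|$. Hence $w_i\le2\sigma_i+\rho_i(\theta^{150}L)^{1/2}$ by (G2). Since $2^{-7/6}<0.45$, we have $\sigma_i^2\le4\theta^3N\rho_i^2$, and \eqref{eq:width} follows.

\medskip\noindent{\it Step 3. Flat matrices survive the thinning.}
For $B\in\mathcal K_i$ let $d_k(B)=\lfloor N\|B_k\|_2^2/\rho_i^2\rfloor$, so that $\sum_kd_k(B)\le N$. Call $B$ \emph{flat} if this sum is less than $N/100$, and \emph{peaked} otherwise. Let $\varphi(B_k)=\min(\|B_k\|_2^2,\rho_i^2/N)$. Because $x-\min(x,1)\le\lfloor x\rfloor$, a flat $B$ satisfies
\begin{equation}\label{eq:flat}
\sum_{k\in\Omega_i}\varphi(B_k)\ge0.99\rho_i^2 .
\end{equation}
The function $\varphi$ is $2\rho_iN^{-1/2}$-Lipschitz. Conditionally on an $\Omega_i$ that satisfies \eqref{eq:width}, the vector contraction inequality \cite{Mau} gives
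\[
\E\sup_{B\in\mathcal K_i}\Big|\sum_{k\in\Omega_i}\big(\mathbf 1_{\{k\in\Omega_{i+1}\}}-\tfrac12\big)\varphi(B_k)\Big|\le C\rho_iN^{-1/2}w_i\le C\theta\rho_i^2 .
\]
Also $\E|\Omega_\ell|\le\theta N$. Since $C\theta(\ell+1)<1$, we can fix the sets so that $|\Omega_\ell|\le N/2$, \eqref{eq:width} holds for all $i$, and the last supremum is at most $0.04\rho_i^2$ for all $i<\ell$. By \eqref{eq:flat}, we conclude:
\begin{equation}\label{eq:survive}
\text{if $B\in\mathcal K_i$ is flat, then $i<\ell$ and }\|\Pi_{i+1}B\|_2\ge\rho_{i+1}.
\end{equation}

\medskip\noindent{\it Step 4. Peaked matrices are detected by few tests.}
Let $b=\lceil C_3\log(1/\theta)\rceil$ with a large absolute constant $C_3$. We claim that for each $i$ there are matrices $g_{ikj}$ such that for every peaked $B\in\mathcal K_i$,
\begin{equation}\label{eq:detect}
\langle B_k,g_{ikj}\rangle\ne0\quad\text{for some $k\in\Omega_i$ and some }1\le j\le b\,d_k(B).
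\end{equation}
Choose them independent and Gaussian. Fix a profile $(d_k)$, and for the peaked $B\in\mathcal K_i$ with this profile consider
\[
F(B)=\sum_{k:\,d_k>0}(bd_k)^{-1/2}\sum_{j\le bd_k}|\re\langle B_k,g_{ikj}\rangle| .
\]
Then $\E F(B)=\pi^{-1/2}\sum_k\sqrt{bd_k}\,\|B_k\|_2\ge\sqrt{bN}\rho_i/200$. By symmetrization and contraction \cite{LT}, $\sup_B|F(B)-\E F(B)|$ has mean at most $Cw_i$. It is also a $\rho_i$-Lipschitz function of the $g_{ikj}$. By \eqref{eq:width} and Gaussian concentration, $F$ has a zero with probability at most $e^{-bN/C}$. There are at most $\binom{L+N}N\le e^{CN\log(1/\theta)}$ profiles, which proves the claim.

\medskip\noindent{\it Step 5. Definition of $h$.}
For $B\in\mathcal K$, $0\le i\le\ell$, $k\in\Omega_i$, and $1\le j\le2bN$, put
\[
y_{ikj}(B)=\langle B_k,g_{ikj}\rangle\,\big(2bN\|B_k\|_2^2-j\|\Pi_iB\|_2^2\big)_+ .
\]
For each $i$, at most $2bN$ of these numbers are nonzero. Thus $y(B)$ has at most
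\[
N_1=2bN(\ell+1)\le C\theta^{101}L\log^2(1/\theta)\le\Delta_t/4
\]
nonzero entries.

If $\|\Pi_0B\|_2\ge\rho_0$, then $y(B)\ne0$. To see this, take the largest $i$ with $\|\Pi_iB\|_2\ge\rho_i$. The matrix $\rho_i\Pi_iB/\|\Pi_iB\|_2$ lies in $\mathcal K_i$ by convexity. It is peaked by \eqref{eq:survive}, so \eqref{eq:detect} applies to it.

Raise each $y_{ikj}$ to the power $k'\in\{1,\dots,L-1\}$ with $kk'\equiv1\pmod L$. Then multiply the resulting vector by a Vandermonde matrix with $N_1$ rows and distinct nodes. This gives a continuous map $h_0:\mathcal K\to\C^{N_1}$ which has the same zeros as $y$ and satisfies $h_0(UBU^*)=\omega h_0(B)$.

Finally, let $B(S)$ be the unique maximizer over $\mathcal K$ of $\re\langle B,\Pi_0S\rangle-\kappa\|B\|_2^2$, where $\kappa>0$ is so small that $\kappa\|B\|_2^2\le\theta/2$ on $\mathcal K$. The map $S\mapsto B(S)$ is continuous and commutes with conjugation by $U$. Put $h(S)=h_0(B(S))$. If $h(S)=0$, then $\|\Pi_0B(S)\|_2<\rho_0$, and so $\|\Phi_t(\Pi_0S)\|\le\rho_0\sqrt m+\theta/2=\theta$. Since $\Pi_0S=S-\diag S$, this proves (a).
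\end{proof}

\section{An equivariant waist theorem}\label{sec:waist}

Gromov's proof of the waist theorem \cite{Gro,Mem} cuts a measure into thin convex pieces whose centers lie in one fiber of a given map. Equipartitions for odd primes appear in \cite{KV}. We follow this scheme, with three additions. A symmetry determines the fiber, there are several successive stages, and a fixed point equation is solved along the way.

Let $L$ be an odd prime, and let $\Gamma=\Z_L$ act on $\C^L$ through $U$ and orthogonally on real Euclidean spaces $\mathcal E_1,\dots,\mathcal E_{t_*}$. Put $n_t=\sum_{s\ge t}\dim\mathcal E_s$, and assume $n_1<2L$. Let $Q$ be a compact cube on which $\Gamma$ acts trivially. Suppose we are given continuous maps
\[
p_t:Q\times(\C^L)^t\to[0,\infty),\qquad u_t:Q\times\C^L\to\mathcal E_t,\qquad\phi:Q\times(\C^L)^{t_*}\to Q,
\]
such that $p_t$ and $\phi$ are $\Gamma$-invariant, $u_t$ is equivariant, and $p_t$ is a seminorm in its last variable. Write $K_t=\{\xi:p_t(q,\xi_1,\dots,\xi_{t-1},\xi)\le1\}$.

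\begin{theorem}\label{thm:waist}
There are $q\in Q$ and random vectors $\xi_1,\dots,\xi_{t_*}$ on a finite probability space such that $q=\E\phi(q,\xi_1,\dots,\xi_{t_*})$ and the following hold for every $t$.
\begin{itemize}
\item[(a)] $\xi_t\in K_t$.
\item[(b)] $u_t(q,\xi_t)$ is nonrandom and is fixed by $\Gamma$.
\item[(c)] If $\gamma(K_t)\ge e^{-\Delta}$ for every outcome, then $\xi_t$ can be coupled with $g$ so that $\E|\xi_t-g|^2\le2(\Delta+n_t+1)$.
\end{itemize}
\end{theorem}

\begin{proof}
We regard $\C^L$ as $\R^{2L}$ and write $\bary\mu$ for the barycenter of a measure $\mu$.

\medskip\noindent{\it Step 1. Splitting a measure.}
For a log-concave probability measure $\mu$ and vectors $h_j\in\R^{2L}$, $j\in\Z_L$, define
\[
d\mu_j=L\,e^{\langle h_j,x\rangle+b_j-F(x)}\,d\mu,\qquad F(x)=\log\sum_ke^{\langle h_k,x\rangle+b_k}.
\]
Here $(b_j)$ minimizes $\int F\,d\mu$ subject to $\sum_jb_j=0$. This function of $(b_j)$ is strictly convex and coercive. So the minimizer is unique, depends continuously on the data, and makes every $\mu_j$ a probability measure. The average of the $\mu_j$ is $\mu$, and each has a log-concave density with respect to $\mu$.

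If some $\langle h_j-h_k,x\rangle$ is not $\mu$-almost surely constant, then the barycenters of the $\mu_j$ are not all equal. Indeed, $F$ is then convex and not affine on the support of $\mu$, so
\begin{equation}\label{eq:progress}
\frac1L\sum_j\langle h_j,\bary\mu_j-\bary\mu\rangle=\int\langle\nabla F(x)-\nabla F(\bary\mu),x-\bary\mu\rangle\,d\mu>0 .
\end{equation}

\medskip\noindent{\it Step 2. The configuration space.}
For a Euclidean space $\mathcal V$ let $\mathcal V^\circ=\{(y_j)\in\mathcal V^{\Z_L}:\sum_jy_j=0\}$. Let $v_i\in\R^\circ$ be the orthogonal projection of the $i$th standard basis vector, and put
\[
\mathcal Z(\mathcal V)=\{(y,(1-|y|)v_i):y\in\mathcal V,\ |y|\le1,\ i\in\Z_L\}\subseteq\mathcal V\oplus\R^\circ .
\]
This space consists of $L$ copies of the unit ball of $\mathcal V$, glued along their boundary.

Let $\mathcal F_t=\bigoplus_{s\ge t}\mathcal E_s$, and let $\mathcal V_0$ be the orthogonal complement of the fixed vectors in $\mathcal F_1$. We let $\Gamma$ act on $\mathcal Z(\mathcal V_0)$ by acting on $y$ and shifting $i$. As $L$ is prime, this action is free. Hence there are finitely many continuous functions $\chi_a:\mathcal Z(\mathcal V_0)\to[0,1]$ such that the $\Gamma$-translates of each $\chi_a$ have disjoint supports, and at each point some $\chi_a$ equals one.

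For each set $J$ of $n_t+1$ real coordinates fix an isometry $\iota_J:\mathcal F_t\oplus\R\to\R^J\subseteq\R^{2L}$. With $\Gamma$ acting trivially on the summand $\R$, put
\[
\iota_{a,J}(z_0)=\sum_{\zeta\in\Gamma}\chi_a(\zeta^{-1}z_0)\,\zeta\,\iota_J\,\zeta^{-1},\qquad z_0\in\mathcal Z(\mathcal V_0).
\]
Then $\iota_{a,J}(\zeta z_0)=\zeta\,\iota_{a,J}(z_0)\zeta^{-1}$. For every $z_0$ there is an $a$ with $\iota_{a,J}(z_0)=\iota_J$ for all $J$.

Take a complete $L$-ary tree whose levels are grouped into consecutive stages $1,\dots,t_*$. Stage $t$ has $r$ levels for each pair $(a,J)$ with $|J|=n_t+1$, where $r$ is chosen in Step~3. For an internal node $\nu$ of stage $t$ put $\mathcal V_\nu=\mathcal F_t^\circ$. The configuration space is
\[
\mathcal Z=\mathcal Z(\mathcal V_0)\times\prod_\nu\mathcal Z(\mathcal V_\nu).
\]
A point of $\mathcal Z(\mathcal V_\nu)$ is a nonzero element $z_\nu=(z_{\nu j})_j$ of $(\mathcal F_t\oplus\R)^\circ$.

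Given $(z,q)\in\mathcal Z\times Q$, we assign measures to the nodes from the root downwards. At the beginning of stage $t$ the measure is $\gamma(\,\cdot\mid K_t)$, with $K_t$ determined by the vectors $\xi_1,\dots,\xi_{t-1}$ already defined on the branch. At a node $\nu$ on a level of type $(a,J)$, we split the measure as in Step~1, using $h_j=\iota_{a,J}(z_0)z_{\nu j}$. At the end of the stage we let $\xi_t$ be the barycenter of the current measure. Thus $\xi_t\in K_t$.

The boundary of $K_t$ is a null set, so by dominated convergence the vectors $\xi_t$ on each branch depend continuously on $(z,q)$. We make them random by choosing the branch uniformly.

\medskip\noindent{\it Step 3. For large $r$, every $(z,q)$ satisfies {\rm(c)}.}
All measures in the tree have log-concave densities with respect to $\gamma$. By the Brascamp-Lieb inequality their covariance matrices are at most $I$. Fix a stage $t$ and a set $J$, and let $\lambda_J(\mu)$ be the smallest eigenvalue of the $J\times J$ block of $\Cov\mu$. It is a concave increasing function of the covariance, and hence a supermartingale along a random branch within the stage.

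For each $\lambda>0$ there is $\kappa>0$, independent of $r$, with the following property. If $\mu$ is log-concave, $\Cov\mu\le I$, $\lambda_J(\mu)\ge\lambda$, and $h_j=\iota_Jz_{\nu j}$, then
\[
\frac1L\sum_j|\bary\mu_j-\bary\mu|^2\ge\kappa .
\]
This follows from \eqref{eq:progress} by compactness. Indeed, we may center $\mu$, and the centered log-concave measures with covariance at most $I$ form a weakly compact set on which all moments are continuous.

The barycenters form a martingale with total variance at most $2L$. There are $r$ levels at which $\iota_J$ is used, so at one of them $\mathbb P\{\lambda_J\ge\lambda\}\le2L/(r\kappa)$. At the end of the stage, therefore, $\E\lambda_J\le\lambda+2L/(r\kappa)$. This can be made arbitrarily small for all $J$ at once.

Let $\lambda'$ be the $(n_t+1)$st largest eigenvalue of the covariance at the end of the stage. Then $\lambda'^{\,n_t+1}$ is at most the sum of the principal minors of order $n_t+1$, which is at most $\sum_J\lambda_J$. For large $r$ we obtain
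\[
\E\tr\Cov\le n_t+2L\,\E\lambda'\le n_t+1 .
\]
Draw $\tilde\xi$ from the measure at the end of the stage. Then $\E|\xi_t-\tilde\xi|^2\le n_t+1$. Conditionally on the earlier stages, $\tilde\xi$ has law $\gamma(\,\cdot\mid K_t)$. Now (c) follows from (G2).

\medskip\noindent{\it Step 4. The test map.}
Let $\mathcal W$ be the group of automorphisms of the tree that shift the children of each node cyclically. It acts on $\mathcal Z$ by relabeling, and $\Gamma$ acts on $\mathcal Z(\mathcal V_\nu)$ through $\mathcal F_t$. The resulting action of $\mathcal G=\Gamma\times\mathcal W$ on $\mathcal Z$ is free. An element with nontrivial $\Gamma$-component moves $z_0$, and a nontrivial element of $\mathcal W$ moves $z_\nu$ at a highest node whose children it shifts.

Define $\tau:\mathcal Z\times Q\to\mathcal V:=\mathcal V_0\oplus\bigoplus_\nu\mathcal V_\nu$ as follows. Its $\mathcal V_0$-component is the projection of $(\E u_s(q,\xi_s))_s$. For a node $\nu$ of stage $t$, its $\mathcal V_\nu$-component is $(\bar u_{\nu j}-\bar u_\nu)_j$, where $\bar u_\nu$ and $\bar u_{\nu j}$ are the averages of $(u_s(q,\xi_s))_{s\ge t}$ over the branches through $\nu$ and through its $j$th child. The map $\tau$ is continuous and $\mathcal G$-equivariant.

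If $\tau=0$, then the average of $u_s$ is the same at all nodes down to the end of stage $s$, where $u_s$ is determined. This gives (b). It remains to find a zero of $(\tau,q-\E\phi)$.

\medskip\noindent{\it Step 5. Counting zeros modulo $L$.}
We use the homotopy proof of the Borsuk-Ulam theorem; compare \cite[Section 2]{Kla}. Let $Q'$ be a cube that contains $Q$ in its interior, and extend $\tau$ and $\E\phi$ to $\mathcal Z\times Q'$ by a retraction onto $Q$. Every zero still has $q\in Q$. Fix $q_0\in Q$ and consider the model map
\[
(z,q)\mapsto(y(z),q-q_0),
\]
where $y(z)\in\mathcal V$ collects the $y$-components of $z$. It is equivariant.

The space $\mathcal Z\times Q'$ is a union of $|\mathcal G|$ cells, one for each choice of the indices $i$ in the factors of $\mathcal Z$. The model map sends each cell homeomorphically onto the same product of balls and a cube. So it has $|\mathcal G|$ zeros, which are simple and form one orbit. Orient the cells by means of the model map. The group $\mathcal G$ has odd order, so it preserves the orientation of $\mathcal V$, and hence the orientations of the cells. Along every face of codimension one that is not in $\mathcal Z\times\partial Q'$, exactly $L$ cells meet, and they all induce the same orientation on it.

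Suppose that $(\tau,q-\E\phi)$ has no zero. The linear homotopy from this map to the model map has no zero over $\partial Q'$. Since the action is free, we can perturb the homotopy equivariantly into general position, keeping the model map fixed. Its zero set then avoids the faces of codimension two and crosses those of codimension one transversally.

The quotient of the zero set by $\mathcal G$ is a finite oriented graph, possibly together with some circles. It has exactly one vertex of degree one, given by the zero of the model map. At every other vertex $L$ edges meet, either all incoming or all outgoing. Summing indegree minus outdegree over the vertices gives $\pm1\equiv0\pmod L$, a contradiction.
\end{proof}

\section{Construction of the identifiers}\label{sec:construction}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
We look for $v$ in the form $\sum_{t\le t_*}D_t\xi_t$, with diagonal matrices $D_t$.

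\medskip\noindent{\it Step 1. The data for Theorem~\ref{thm:waist}.}
Let $Q$ be the cube of sequences $q=(q_1,\dots,q_{t_*})$ of diagonal matrices $0\le q_t\le I$. Let $\chi:[0,1]\to[0,1]$ be continuous, equal to $1$ on $[0,\eps]$ and to $0$ on $[2\eps,1]$. Define nonnegative diagonal matrices by
\[
r_1=I,\qquad D_t^2=r_t\,\chi(q_t),\qquad r_{t+1}=r_t-D_t^2 .
\]
Thus the coordinates on which $q_t$ is large are postponed to later stages. Let $V_t(\cdot)$, $E_t$, and $Z_t(\cdot)$ be given by \eqref{eq:VZ} with $D=D_t$, and abbreviate $V_t=V_t(\xi_t)$. To control the interaction of different stages, put $R_1=0$ and
\begin{equation}\label{eq:R}
R_{t+1}=R_t+\theta_t^{-1}V_tV_t^*+R_tV_t(V_t^*R_tV_t+\theta_tI)^{-1}V_t^*R_t .
\end{equation}
Let $F_t=\E_gV_t(g)^*R_tV_t(g)$. Let $K_t$ be the set of $\xi$ that satisfy
\begin{align}
&\|Z_t(\xi)\|\le1+\eps,\label{K1}\\
&\Psi(WV_t(\xi)V_t(\xi)^*W)\le4\sqrt{a_t}\,I\quad\text{for $W=I$ and }W=\theta_t^2R_t,\label{K2}\\
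&V_t(\xi)^*R_tV_t(\xi)\le4(F_t+\theta_tI),\label{K3}\\
&\|X(D_t\xi)(I-P_t)\|\le\theta_t .\label{K4}
\end{align}
This is the unit ball of a seminorm that depends continuously on $q,\xi_1,\dots,\xi_{t-1}$.

The function $S\mapsto\beta_t(D_t,\xi_t,S)-\eps\|S\|_2^2/L$ is strictly concave. Let $S_t$ be its maximizer over $\mathcal C_t$, a continuous function of $(q,\xi_t)$. We have $\|D_tS_tD_t\|_2^2\le\tr S_t\le\theta_t^{100}L$. With the maps of Proposition~\ref{prop:encode} for stage $t$, set
\[
u_t=\big(h(D_tS_tD_t),\ f(D_tS_tD_t),\ \beta_t(D_t,\xi_t,S_t)\big),\qquad\phi=(\diag S_t)_t .
\]
Here $\mathcal E_t=\C^{N_1}\oplus\R^{N_2}\oplus\R$, and the generator of $\Gamma$ multiplies the first summand by $\omega$. Thus $\dim\mathcal E_t\le\Delta_t$ and $n_t\le2\Delta_t$.

If every $\xi_s$ is replaced by $U\xi_s$, then by \eqref{eq:cov} the matrices $V_t$, $R_t$, $F_t$, $S_t$ become $UV_t\tilde U$, $UR_tU^*$, $\tilde U^*F_t\tilde U$, $US_tU^*$. For this we use that $U$ commutes with $D_t$ and that $\tilde U$ commutes with $P_t$ and $E_t$. So the symmetry assumptions of Theorem~\ref{thm:waist} hold. From now on, $q$ and $\xi_t$ are as provided by that theorem.

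\medskip\noindent{\it Step 2. The sets $K_t$ are large.}
We have $q_t=\E\diag S_t$, so $\tr q_t\le\eps m_{t+1}$. Hence at most $m_{t+1}$ entries of $q_t$ exceed $\eps$. It follows that $r_t$ has rank at most $m_t$ for $t\le t_*+1$, and so does $D_t$ for $t\le t_*$.

By \eqref{K1}, $\|V_t\|\le2$. The last term of \eqref{eq:R} is at most $R_t$. So $\|R_{t+1}\|\le2\|R_t\|+4/\theta_t$, and by induction
\begin{equation}\label{eq:Rnorm}
\|R_t\|\le\theta_t^{-2}.
\end{equation}
By Lemma~\ref{lem:convex}, each of the three conditions in \eqref{K1} and \eqref{K2} defines a set of measure at least $e^{-8\Delta_t}$. Lemma~\ref{lem:ball} gives the same for \eqref{K3}. Indeed, by \eqref{eq:var} and \eqref{eq:Rnorm}, the matrix $R_t^{1/2}V_t(\cdot)(F_t+\theta_tI)^{-1/2}$ has variances at most $1$ and total variance at most $\psi_tm_t$.

Condition \eqref{K4} is void for $t=1$. For $t\ge2$, the matrix in it is a series in at most $2m_t$ real Gaussian variables. By \eqref{eq:block}, its coefficients have norm at most $(\theta_t^{-90}/L)^{1/2}$. Pass to real symmetric dilations of size $4L$, and apply Theorem~\ref{thm:hereditary} with $n=2\lfloor m_t\rfloor$ and $b=2^{-101}\eps^5$. On a set of measure at least $e^{-\Delta_t}$, the norm is at most $C\kappa(b)\theta_t^5\log^2(1/\theta_t)\le\theta_t$.

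By (G1), $\gamma(K_t)\ge e^{-33\Delta_t}$. Theorem~\ref{thm:waist}(c) now yields a coupling with $\E|\xi_t-g|^2\le72\Delta_t$.

\medskip\noindent{\it Step 3. The contribution of each stage.}
Proposition~\ref{prop:defect} applies to $\xi_t$ and shows that $\beta_t(D_t,\xi_t,S_t)\ge-C\eps$ for some outcome. Since $u_t$ is nonrandom, this holds for every outcome. That is,
\[
V_t^*V_t\ge\Phi_t(D_t^2)-\Phi_t(D_tS_tD_t)-C\eps E_t .
\]
Since $u_t$ is fixed by $\Gamma$, we have $h(D_tS_tD_t)=0$. Moreover $f(D_tS_tD_t)$ is nonrandom, and $\E\diag(D_tS_tD_t)=D_t^2q_t$. Proposition~\ref{prop:encode} therefore gives
\[
\|\Phi_t(D_tS_tD_t)-\Phi_t(D_t^2q_t)\|\le2\theta_t .
\]
By the choice of $\chi$, $D_t^2q_t\le2\eps D_t^2$. Together with \eqref{K1}, we obtain
\begin{equation}\label{eq:stage}
\pm\big(V_t^*V_t-\Phi_t(D_t^2)\big)\le C\eps\,\Phi_t(D_t^2)+C\theta_tI .
\end{equation}
By \eqref{eq:lines} and \eqref{eq:block},
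\begin{equation}\label{eq:rest}
0\le\Phi(D_t^2)-\Phi_t(D_t^2)\le\theta_t^{10}I,\qquad\|\Phi(r_{t_*+1})\|\le m_{t_*+1}/\sqrt L\le\eps .
\end{equation}
As $\sum_tD_t^2=I-r_{t_*+1}$ and $\Phi(I)=I$, summation of \eqref{eq:stage} gives
\begin{equation}\label{eq:diagterms}
\Big\|\sum_tV_t^*V_t-I\Big\|\le C\eps .
\end{equation}

\medskip\noindent{\it Step 4. The interaction of the stages.}
Fix an outcome and a unit vector $x\in\C^\Lambda$. Put $y_t=\sum_{s\ge t}V_sx$ and
\[
e_t=\Big||y_t|^2-\sum_{s\ge t}|V_sx|^2\Big|+\langle R_ty_t,y_t\rangle,\qquad e_{t_*+1}=0 .
\]
Insert $y_t=V_tx+y_{t+1}$. With $A=V_t^*R_tV_t+\theta_tI$, the mixed terms satisfy
\begin{align*}
2|\langle V_tx,y_{t+1}\rangle|&\le\theta_t+\theta_t^{-1}|V_t^*y_{t+1}|^2,\\
2|\langle R_tV_tx,y_{t+1}\rangle|&\le\langle Ax,x\rangle+|A^{-1/2}V_t^*R_ty_{t+1}|^2 .
\end{align*}
By \eqref{eq:R} and \eqref{K3}, it follows that $e_t\le e_{t+1}+10\theta_t+8\langle F_tx,x\rangle$.

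Let $R=R_{t_*}$, so that $R_t\le R$ for $t\le t_*$. Writing $H_{P_tx}=H_x-H_{(I-P_t)x}$ and using \eqref{eq:Rnorm} and \eqref{eq:rest}, we get
\[
\langle F_tx,x\rangle=\|R_t^{1/2}H_{P_tx}D_t\|_2^2\le2\|R^{1/2}H_xD_t\|_2^2+2\theta_t^8 .
\]
Since $\sum_tD_t^2\le I$, the first terms on the right add up to at most $2\|\Psi(R)\|$. The last term of \eqref{eq:R} is at most $\theta_t^{-1}R_tV_tV_t^*R_t$. So \eqref{K2} and \eqref{eq:par2} give
\[
\|\Psi(R)\|\le\sum_t8\theta_t^{-5}\sqrt{a_t}=8\sum_t\psi_t\le8\eps^2 .
\]
Thus $e_1\le C\eps$, and \eqref{eq:diagterms} yields $\big||y_1|^2-1\big|\le C\eps$. For $v=\sum_tD_t\xi_t$, condition \eqref{K4} shows that $|X(v)x-y_1|\le\sum_t\theta_t\le\eps$. Hence $\|X(v)^*X(v)-I\|\le C\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\alpha$ be as in Theorem~\ref{thm:finite}.

\medskip\noindent{\it Step 1. Compact sets.}
We use the discretization of \cite{PW06}; see also \cite{KrP,PW16}. Let $L$ be a large prime and $T=L^{-1/2}$. Let $\Lambda$ consist of the $(k,l)\in\Z^2$ for which the square $(kT,lT)+[0,T)^2$ meets $M$. For large $L$, these pairs are distinct modulo $L$ and $|\Lambda|\le\alpha L$. Take $c$ from Theorem~\ref{thm:finite}, extend it periodically, and put $w=T^{-1/2}\sum_nc_n\delta_{nT}$.

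For $H\in OPW^2(M)$ define
\[
F(t,\nu)=\sum_{(k,l)\in\Lambda}e^{-2\pi i\nu kT}\,\eta_H(t+kT,\nu+lT)\,\pi(k,l)c\in\C^L .
\]
We have $Hw(x)=T^{-1/2}\sum_nc_n\int\eta_H(x-nT,\nu)e^{2\pi i\nu nT}d\nu$. For $0\le t<T$, $0\le j<L$, and $r\in\Z$, the substitution $n=j+rL-k$ turns this into
\[
Hw\big(t+(j+rL)T\big)=T^{-1/2}\int_0^Te^{2\pi i\nu r/T}\,e^{2\pi i\nu jT}F_j(t,\nu)\,d\nu .
\]
Parseval's identity in $r$ gives $\|Hw\|_{L^2}^2=\int_0^T\!\int_0^T|F(t,\nu)|^2\,d\nu\,dt$. Applying Theorem~\ref{thm:finite} at each point $(t,\nu)$ proves \eqref{eq:main}.

\medskip\noindent{\it Step 2. Measurable sets.}
By outer regularity we may assume that $M$ is open and nonempty. Exhaust it by compact sets $M_j$ such that every compact subset of $M$ lies in all but finitely many of them. Let $w_j$ be the delta train of Step~1 for $M_j$.

Fix $H_0\ne0$ with $\eta_{H_0}\in C_c^\infty(M)$, and $f_0\in\mathcal S(\R)$ with $f_1=H_0^*f_0\ne0$. Conjugation by a time-frequency shift $\Pi$ does not change the modulus of the spreading function. For all large $j$ and all $\Pi$, therefore,
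\[
|\langle w_j,\Pi f_1\rangle|=|\langle\Pi H_0\Pi^*w_j,\Pi f_0\rangle|\le2\|H_0\|_{HS}\|f_0\|_{L^2}.
\]
As $f_1$ is a Schwartz function, this says that $(w_j)$ is bounded in the modulation space $M^\infty(\R)$, the dual of the separable space $M^1(\R)$ \cite{Gr}. We pass to a subsequence with a weak$^*$ limit $w$.

If $\eta_H\in C_c^\infty(M)$, then the kernel $\kappa_H$ of $H$ is a Schwartz function. So $Hw_j\to Hw$ pointwise, and the sequence is dominated by a multiple of the rapidly decreasing function $x\mapsto\|\kappa_H(x,\cdot)\|_{M^1}$. The convergence thus holds in $L^2(\R)$, and \eqref{eq:main} is valid for such $H$.

By duality, the upper bound in \eqref{eq:main} for these operators shows that $w$ is a test signal for $M$. Since $C_c^\infty(M)$ is dense in $L^2(M)$, \eqref{eq:main} extends to all of $OPW^2(M)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AS} E. Akbas and S. Sra, \emph{A proof of the Matrix Spencer conjecture}, arXiv:2608.28816 (2026).
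\bibitem{Bel} P. A. Bello, \emph{Measurement of random time-variant linear channels}, IEEE Trans. Inform. Theory \textbf{15} (1969).
\bibitem{CE} D. Cordero-Erausquin, \emph{On matrix-valued log-concavity and related Pr\'ekopa and Brascamp-Lieb inequalities}, Adv. Math. \textbf{351} (2019).
\bibitem{Gr} K. Gr\"ochenig, \emph{Foundations of time-frequency analysis}, Birkh\"auser, 2001.
\bibitem{Gro} M. Gromov, \emph{Isoperimetry of waists and concentration of maps}, Geom. Funct. Anal. \textbf{13} (2003).
\bibitem{HB} R. Heckel and H. B\"olcskei, \emph{Identification of sparse linear operators}, IEEE Trans. Inform. Theory \textbf{59} (2013).
\bibitem{Kai} T. Kailath, \emph{Measurements on time-variant communication channels}, IRE Trans. Inform. Theory \textbf{8} (1962).
\bibitem{KV} R. N. Karasev and A. Yu. Volovikov, \emph{Waist of the sphere for maps to manifolds}, arXiv:1102.0647 (2011).
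\bibitem{Kat} T. Kathuria, \emph{A walk from free probability to matrix discrepancy I: Matrix Spencer}, arXiv:2609.18914 (2026).
\bibitem{Kla} B. Klartag, \emph{Convex geometry and waist inequalities}, Geom. Funct. Anal. \textbf{27} (2017).
\bibitem{KoP} W. Kozek and G. E. Pfander, \emph{Identification of operators with bandlimited symbols}, SIAM J. Math. Anal. \textbf{37} (2005).
\bibitem{KMR} F. Krahmer, S. Mendelson, and H. Rauhut, \emph{Suprema of chaos processes and the restricted isometry property}, Comm. Pure Appl. Math. \textbf{67} (2014).
\bibitem{KrP} F. Krahmer and G. E. Pfander, \emph{Local sampling and approximation of operators with bandlimited Kohn-Nirenberg symbols}, Constr. Approx. \textbf{39} (2014).
\bibitem{LPW} J. Lawrence, G. E. Pfander, and D. Walnut, \emph{Linear independence of Gabor systems in finite dimensional vector spaces}, J. Fourier Anal. Appl. \textbf{11} (2005).
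\bibitem{LT} M. Ledoux and M. Talagrand, \emph{Probability in Banach spaces}, Springer, 1991.
\bibitem{Mal} R.-D. Malikiosis, \emph{A note on Gabor frames in finite dimensions}, Appl. Comput. Harmon. Anal. \textbf{38} (2015).
\bibitem{Mau} A. Maurer, \emph{A vector-contraction inequality for Rademacher complexities}, Algorithmic Learning Theory, Springer, 2016.
\bibitem{Mem} Y. Memarian, \emph{On Gromov's waist of the sphere theorem}, J. Topol. Anal. \textbf{3} (2011).
\bibitem{NOU} S. Nitzan, A. Olevskii, and A. Ulanovskii, \emph{Exponential frames on unbounded sets}, Proc. Amer. Math. Soc. \textbf{144} (2016).
\bibitem{PT} A. Pajor and N. Tomczak-Jaegermann, \emph{Subspaces of small codimension of finite-dimensional Banach spaces}, Proc. Amer. Math. Soc. \textbf{97} (1986).
\bibitem{PR} G. E. Pfander and H. Rauhut, \emph{Sparsity in time-frequency representations}, J. Fourier Anal. Appl. \textbf{16} (2010); arXiv:0711.2503.
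\bibitem{PW06} G. E. Pfander and D. Walnut, \emph{Measurement of time-variant linear channels}, IEEE Trans. Inform. Theory \textbf{52} (2006).
\bibitem{PW16} G. E. Pfander and D. Walnut, \emph{Sampling and reconstruction of operators}, IEEE Trans. Inform. Theory \textbf{62} (2016); arXiv:1503.00628.
\bibitem{Roy} T. Royen, \emph{A simple proof of the Gaussian correlation conjecture extended to some multivariate gamma distributions}, Far East J. Theor. Stat. \textbf{48} (2014).
\bibitem{Tal} M. Talagrand, \emph{Transportation cost for Gaussian and other product measures}, Geom. Funct. Anal. \textbf{6} (1996).
\bibitem{Tro} J. A. Tropp, \emph{An introduction to matrix concentration inequalities}, Found. Trends Mach. Learn. \textbf{8} (2015).
\end{thebibliography}
\end{document}
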